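\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz,float}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\gen}[1]{\C\langle #1\rangle}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[Miura Transformations of Arbitrary Order]{Miura Transformations of Arbitrary Order for the ABS Lattice Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational autonomous Miura transformations of the ABS equations, with no restriction on the stencil or on the target system. We prove that their fibres have dimension at most three. For Q2, and for Q3 with $\dl\neq0$, every transformation with fibres of positive dimension factors through one explicit four-point substitution. For Q4 there is no such transformation. Joshi, Lobb and Nolan mapped four ABS equations to one family of lattice equations. We deduce that, with the usual identification of A2 with Q3$_{\dl=0}$, an ABS equation maps to this family if and only if it is not Q4.
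\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to find out which Miura transformations the ABS equations \cite{ABS03} admit when neither the stencil nor the target equation is prescribed. Our method is to study the projective line that appears when one row is added to a half-plane of initial values.

We label the vertices of a quadrilateral by $(x,u,v,y)=(x_{l,m},x_{l+1,m},x_{l,m+1},x_{l+1,m+1})$. Each ABS equation has the form $Q=0$, where
\begin{align}\label{eq:Q}
Q={}&c_4\,xuvy+c_3(xuv+xuy+xvy+uvy)+a_1(xu+vy)+a_2(xv+uy)\notag\\
&+a_3(xy+uv)+c_1(x+u+v+y)+c_0
\end{align}
is Viallet's polynomial \cite{Via}. The lattice parameters $\al,\bt$ are constant, and we exclude the values at which $Q$ factorises.

Joshi, Lobb and Nolan \cite{JLN} blew up base lines of the map $(x,u,v)\mapsto y$. They showed that the resulting coordinates carry H3$_{\dl=0}$, Q1$_\dl$, Q3$_{\dl=0}$ and A1$_{\dl=0}$ to
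\begin{equation}\label{eq:target}
w_{l+1,m+1}=w_{l,m}\frac{(w_{l+1,m}+a)(w_{l,m+1}+b)}{(w_{l+1,m}+b)(w_{l,m+1}+a)},\qquad a\neq b .
\end{equation}

To treat all substitutions together, let $K$ be the field of rational functions of the $x_{l,m}$ modulo the equation, as in \cite{MWX}. Let $T_1,T_2$ be the shifts in $l,m$. A substitution, with any number of components, generates together with its shifts a subfield of $K$. We therefore define a \emph{Miura transformation} to be a field $E$ with
\[
\C\subsetneq E\subset K,\qquad T_1E=T_2E=E .
\]
Its \emph{defect} is $d=\td(K/E)$. This is the number of constants needed to recover a generic solution $x$ from its image, up to algebraic functions. We write $\gen w$ for the field generated by the shifts $w_{l,m}=T_1^lT_2^mw$ of one function $w\in K$.

\subsection{Main Results}
Theorem \ref{thm:main} shows that $d\le3$ for every Miura transformation of every ABS equation. For Q2 and Q3$_{\dl\ne0}$, every transformation with $d>0$ is built rationally from the shifts of a single function $W$. For Q4, the defect is always zero.

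Proposition \ref{prp:W} gives $W$ by one formula for H1, H2, H3, Q1, Q2, Q3 and A1, for all $\dl$. It satisfies \eqref{eq:target} with $a=0$ and has defect three, so the bound is sharp.

Theorem \ref{thm:quad} applies these results to targets that are quad-equations. It extends the theorem of \cite{JLN} to all ABS equations other than Q4, and shows that no substitution on any finite stencil extends it to Q4.

\subsection{Background}
The edges of a quadrilateral carry the biquadratic polynomials \cite{ABS03,ABS09}
\[
h_1(x,u)=Q_vQ_y-QQ_{vy},\qquad h_2(x,v)=Q_uQ_y-QQ_{uy},
\]
whose zero sets we regard as curves of bidegree $(2,2)$ in $\PP^1\times\PP^1$. The equations Q1--Q4, A1 and A2 are of \emph{type Q}: these curves contain no line $\{c\}\times\PP^1$ or $\PP^1\times\{c\}$. The equations H1--H3 are of \emph{type H}: $c_4=c_3=a_3=0$ and $a_1a_2\neq0$. All ABS equations except Q4 and A2 are \emph{quadratic}, by which we mean $c_4=c_3=0$ and $a_1a_2\ne0$.

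The equations Q2, Q3 and Q4, the last in Jacobi form with modulus $k^2\neq0,1$, are defined by the polynomials
\begin{align*}
&\al(x-v)(u-y)-\bt(x-u)(v-y)+\al\bt(\al-\bt)(x+u+v+y-\al^2+\al\bt-\bt^2),\\
&(\bt^2-\al^2)(xy+uv)+\bt(\al^2-1)(xu+vy)-\al(\bt^2-1)(xv+uy)\\
&\hspace{5cm}-\dl^2(\al^2-\bt^2)(\al^2-1)(\bt^2-1)/(4\al\bt),\\
&\sn\al\,(xu+vy)-\sn\bt\,(xv+uy)-\sn(\al-\bt)\bigl(xy+uv-\sn\al\sn\bt\,(1+k^2xuvy)\bigr).
\end{align*}
Up to a constant factor, $h_1$ is respectively
\begin{equation}\label{eq:h}
\begin{gathered}
(x-u)^2-2\al^2(x+u)+\al^4,\\
x^2+u^2-(\al+\al^{-1})xu+\dl^2(\al^2-1)^2/(4\al^2),\\
x^2+u^2-2\cn\al\dn\al\,xu-\sn^2\al\,(1+k^2x^2u^2),
\end{gathered}
\end{equation}
and $h_2$ is obtained by replacing $\al$ with $\bt$. For Q2 and Q3$_{\dl\ne0}$ these curves are irreducible, and singular only at $(\infty,\infty)$. For Q4 they are smooth of genus one.

Many individual transformations of ABS equations are known; see \cite{Atk08,KN,NAH}, the last of which relates Q3 to H1. Equation \eqref{eq:target} appears in \cite{HV,NAH}. For $ab\neq0$ it is a form of the lattice modified KdV equation, and for $ab=0$ it is a form of the discrete Lotka--Volterra equation of Hirota and Tsujimoto \cite{HT}; see \cite{HV}.

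Apart from \cite{JLN}, the closest earlier work is that of Levi, Petrera, Scimiterna and Yamilov \cite{LPSY}. They showed that a multiple of
\begin{equation}\label{eq:V}
V_{l,m}=\frac{h_1(x_{l,m},x_{l+1,m})}{(x_{l+1,m}-x_{l-1,m})(x_{l+2,m}-x_{l,m})}
\end{equation}
maps the three-point symmetries of H1--H3 and Q1--Q3 to the Volterra equation. Our $W$ is a factor of $1/V$, so Proposition \ref{prp:W} is a fully discrete counterpart of their result. They also record, following \cite{Yam}, that the symmetry of Q4 cannot be mapped to the Volterra equation. The Krichever--Novikov equation is similarly exceptional among equations of KdV type \cite{SSY}. Those statements concern evolution equations and a fixed target. We know of no earlier bound or classification covering all stencils and all targets for the lattice equations themselves.

Two ideas in our proofs come from earlier work. One is the propagation of singular edges \cite{ABS09,Atk11}. The other is the study of a substitution through the vector fields tangent to its fibres \cite{Sok}.

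\subsection{Plan of the Paper}
In Section \ref{s:init} we describe initial values on rectangles and half-planes, and find how a Miura transformation meets them. In Section \ref{s:trans} we construct $W$, prove the classification, and apply it to \eqref{eq:target}. Section \ref{s:conc} lists the questions that remain.

\section{Initial Values on Rectangles and Half-Planes}\label{s:init}
A \emph{rectangle} is a product $R=I\times J$ of non-empty, possibly infinite, intervals of $\Z$. Let $K_R\subset K$ be generated by the values in $R$. For finite $R$ put $|R|=\#I+\#J-1$.

Any three values on a quadrilateral are independent and determine the fourth. Hence $K_R$ is freely generated by the values on any one row and one column of $R$. If $R$ is finite, it is also freely generated by the $|R|$ values on a monotone path joining opposite corners. It follows that $K_R$ is algebraically closed in $K$, and that $K_R\cap K_{R'}=K_{R\cap R'}$ when $R\cap R'\ne\emptyset$. Algebraic closures are taken inside a fixed $\overline K$, and $\infty\in\PP^1$ counts as a constant.

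Reflections in rows and columns preserve \eqref{eq:Q}. Exchanging $l$ with $m$ exchanges $a_1$ with $a_2$. So each statement that we prove for the north side of a rectangle has versions for the other three sides, which we use freely.

For every $(x,u)\in\PP^1\times\PP^1$, the form $Q(x,u,\cdot,\cdot)$ of bidegree $(1,1)$ is non-zero. For type H this is read off from \eqref{eq:Q}. For type Q, its vanishing would make $h_2(x,\cdot)$ vanish identically. If $h_1(x,u)\ne0$, its zero set is the graph of a M\"obius map $v\mapsto y$. Otherwise the zero set is a pair of lines
\begin{equation}\label{eq:lines}
v=v_*,\quad y=y_*,\qquad\text{with}\quad h_2(x,v_*)=h_2(u,y_*)=0 .
\end{equation}

\subsection{Adding a row}
Write $x_l=x_{l,0}$, $v_l=x_{l,1}$ and $z_l=x_{l,-1}$. Let $K^-$ and $K^+$ be the fields of the half-planes $m\le0$ and $m\le1$. Then $K^+=K^-(v_l)$ for each $l$, and $v_{l+1}=M_l(v_l)$ for a M\"obius map $M_l$ over $\C(x_l,x_{l+1})$. Thus $K^+$ is the function field of a projective line over $K^-$, which we call the \emph{north line}.

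A \emph{point} of this line is a sequence $p=(p_l)$ in $\PP^1(\overline{K^-})$ with $p_{l+1}=M_l(p_l)$. A \emph{closed point} is a Galois orbit of points, or equivalently a place of $K^+$ over $K^-$. By the symmetry of $Q$, the sequence $p_l=z_l$ is a point. We call it the \emph{fold}.

\begin{prp}\label{prp:fold}
Let $p$ be a point of the north line such that $p_l$ is algebraic over $K_{\{l\}\times(-\infty,0]}$ for $l=0$ and $l=1$. Then $p$ is the fold.
\end{prp}

\begin{proof}
Extend the reflection in column $1$ to an automorphism of $\overline K$ fixing $p_1$. It sends $p_0$ to $p_2$, so $p_2$ is algebraic over column $2$. Repeating this in both directions, we find $r\ge1$ such that every $p_l$ is algebraic over $K_{\{l\}\times[-r,0]}$.

Put $n=r+2$ and $R=[0,n]\times[-r,0]$. Consider the monotone paths from $(0,-r)$ to $(n,0)$. The first follows the west and north sides of $R$, and the last follows the south and east sides. They are connected by flips, each replacing $x,v,y$ with $x,u,y$. We shall define a valuation $\nu$ of $K_R$, extend it to $\overline{K_R}$, and write $\equiv$ for equality of reductions in $\PP^1$.

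\begin{figure}[H]
\begin{tikzpicture}[scale=0.9]
\draw (0,-2) grid (4,0);
\draw[line width=2pt] (0,0)--(1,0)--(1,-1)--(2,-1)--(2,-2)--(3,-2);
\node[above] at (0,0) {$x_0$};
\node[above] at (1,0) {$x_1$};
\node[above] at (4,0) {$x_n$};
\end{tikzpicture}
\caption{The edges whose biquadratics vanish at $\nu$, for type Q and $r=2$.}
\label{fig:zigzag}
\end{figure}

\emph{Type Q.} In the coordinates of the first path, let $\nu$ be the order of vanishing along a component of $h_1(x_0,x_1)=0$. We claim that on every path the reduced values satisfy just one relation. It is a component of the biquadratic of the edge joining the diagonals $l+m=0$ and $l+m=1$; see Figure \ref{fig:zigzag}.

A flip that leaves this edge in place changes one generic coordinate by an invertible M\"obius map. If the edge is $(v,y)$, then $x$ is generic, so by \eqref{eq:lines} the reduction of $u$ satisfies $h_2(u,y)\equiv0$. The reduction of $y$ is not constant, because $h_1=0$ contains no line. So the claim persists, and the case of the edge $(x,v)$ is symmetric. In particular, $\nu$ is trivial on the fields of columns $0$ and $n$ of $R$, and hence on their algebraic closures.

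Suppose that $h_2(x_0,p_0)\neq0$. This remains true after reduction, so \eqref{eq:lines} gives $p_1\equiv y_*$. For the same reason $z_1\equiv y_*$. The maps $M_1,\dots,M_{n-1}$ have invertible reductions, so $p_n\equiv z_n$. Both elements are algebraic over column $n$, so $p_n=z_n$ and $p$ is the fold.

The same argument applies with any column in place of column $0$. So if $p$ is not the fold, then $h_2(x_l,p_l)=0$ for all $l$. In that case $Q(x_0,\cdot,p_0,\cdot)=0$ is a pair of lines, which makes $p_1$ algebraic over $\C(x_0)$. It is also algebraic over $\C(x_1)$, so it is constant. Then $h_2=0$ contains a line, a contradiction.

\emph{Type H.} In the coordinates of the first path, let $\nu$ be the order of vanishing along $x_1=\infty$. When $x\equiv\infty$, the equation reduces to the alternative
\[
y\equiv\infty\qquad\text{or}\qquad a_1u+a_2v+c_1\equiv0,
\]
and similarly for the other vertices. It follows that on every path the value on $l+m=1$ reduces to $\infty$, while the others stay independent. So $\nu$ is again trivial on columns $0$ and $n$.

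If $p_0\ne\infty$, then $a_1x_0+a_2p_1+c_1\equiv0$. Hence $a_1x_2+a_2p_1+c_1\not\equiv0$, and so $p_2\equiv\infty$. Likewise $z_2\equiv\infty$, and as before $p$ is the fold. A point other than the fold would therefore have $p_l=\infty$ for all $l$. This is impossible because $a_1\neq0$.
\end{proof}

\begin{cor}\label{cor:fold}
\begin{enumerate}
\item[(a)] The fold is the only closed point of the north line with a finite $T_1$-orbit.
\item[(b)] No field strictly between $K^-$ and $K^+$ is stable under $T_1$.
\item[(c)] Every non-constant $f\in K$ lies in $K_S$ for a smallest rectangle $S$, called its \emph{support}. It is transcendental over $K_H$ for each half-plane $H$ not containing $S$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $E_l\subset K^-$ be generated by the coefficients of the monic equation of the closed point in the coordinate $v_l$, with $E_l=\C$ if this coordinate is $\infty$. By periodicity there is an $n$ such that every $E_l$ involves only columns $l-n,\dots,l+n$. Transporting the equation from $l-n$ to $l$ by the maps $M_j$ shows that $E_l$ involves only columns $\le l$. Transporting from $l+n$ shows that it involves only columns $\geq l$. So $E_l$ lies in column $l$, and Proposition \ref{prp:fold} applies.

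(b) By L\"uroth's theorem such a field defines a map $\PP^1\to\PP^1$ of degree at least two. Its ramification points form a finite $T_1$-stable set with at least two elements. This contradicts (a).

(c) By the intersection property of the fields $K_R$, it suffices to show that a function $f$ belonging to both half-planes $l\le0$ and $l\ge1$ is constant. Such an $f$ lies in the field of column $0$ and in that of column $1$. If it is not constant, a vertical shift puts it in $K^+\setminus K^-$. Every point at which $f$ takes a constant value then satisfies the hypothesis of Proposition \ref{prp:fold}. There are infinitely many such points, a contradiction.
\end{proof}

\subsection{Miura transformations on rectangles}
Let $E$ be a Miura transformation of defect $d$, and let $L$ be its algebraic closure in $K$. Then $L$ is a Miura transformation with the same defect. Put $L_R=L\cap K_R$. An element of $\overline K$ that is algebraic over both $L$ and $K_R$ is algebraic over $L_R$, as its minimal polynomial over $K$ shows.

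\begin{prp}\label{prp:local}
\begin{enumerate}
\item[(a)] If $S$ is the support of a non-constant $f\in L$, then $d\le|S|-1$.
\item[(b)] For a half-plane $H$, the fields $L$ and $K_H$ are linearly disjoint over $L_H$. Enlarging $H$ by one row or column gives an extension of $L_H$ of transcendence degree one.
\item[(c)] For finite $R$, we have $\td(L_R/\C)=\max(0,|R|-d)$. If $|R|=d$, free generators of $K_R$ form a transcendence basis of $K$ over $L$.
\end{enumerate}
\end{prp}

\begin{proof}
(a) Enlarge $S$ by one row or column at a time. Each step adds one generator. By Corollary \ref{cor:fold}(c), it also adds a shift of $f$ that is transcendental over the previous field. So $K_R$ is algebraic over $L_RK_S$ for every rectangle $R\supset S$. Since $f\in K_S$, this gives $\td(K_R/L_R)\le|S|-1$. Now take $R=\Z^2$.

(b) Let $H_n$ be the half-plane $m\le n$. The number $e=\td(L_{H_{n+1}}/L_{H_n})$ is independent of $n$. By the proof of (a),
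\[
ne\le\td(K_{H_n}/L_{H_0})\le n+|S|-1\qquad(n\ge1),
\]
so $e\le1$. The vertical shifts of $f$ with top rows $1,2,\dots$ are algebraically independent over $K_{H_0}$. Hence $e=1$, and these shifts form a transcendence basis of $L$ over $L_{H_0}$. So $L$ and $K_{H_0}$ are free over $L_{H_0}$. The extension $K_{H_0}/L_{H_0}$ is regular, and a regular extension is linearly disjoint from every extension from which it is free \cite[Ch.~VIII, \S4]{Lang}.

(c) Consider the ideal of relations over $L$ among free generators of $K_R$. By (b), the coefficients of its reduced Gr\"obner basis lie in $L_H$ for each of the four half-planes $H$ whose intersection is $R$. So they lie in $L_R$, and
\[
|R|-\td(L_R/\C)=\td(K_R/L_R)=\td(LK_R/L).
\]
If $|R|\le d$, then $L_R=\C$ by (a), so the right side equals $|R|$. If $|R|>d\geq1$, then $R$ contains a rectangle of size $d$, so the right side equals $d$. The case $d=0$ is trivial.
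\end{proof}

\begin{prp}\label{prp:defect}
Let $w\in K$ be non-constant with support $S$. Suppose that $w_{0,0}$, $w_{1,0}$, $w_{0,1}$, $w_{1,1}$ satisfy a non-trivial polynomial relation over $\C$. Then the $w_{l,m}$ with $lm=0$ form a transcendence basis of $\gen w$, and $\gen w$ has defect $|S|-1$.
\end{prp}

\begin{proof}
As in the proof of Proposition \ref{prp:local}(a), the $w_{l,0}$ and $w_{0,m}$ with $l,m\neq0$ form a transcendence basis of $K$ over $K_S$. By shifting, any three values of $w$ on a quadrilateral are independent, so the fourth is algebraic over them. Both statements follow.
\end{proof}

\section{Transformations of ABS Equations from Geometry}\label{s:trans}
For a quadratic equation define
\begin{equation}\label{eq:W}
W_{l,m}=\frac{a_2\,(x_{l+1,m}-x_{l-1,m})}{a_2\,x_{l-1,m}+a_1\,x_{l,m+1}+a_3\,x_{l,m}+c_1},\qquad W=W_{0,0}.
\end{equation}

\begin{thm}\label{thm:main}
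Let $E$ be a Miura transformation of an ABS equation, and let $d$ be its defect.
\begin{enumerate}
\item[(i)] In all cases $d\le3$.
\item[(ii)] For Q2 and Q3$_{\dl\neq0}$, either $d=0$, or $d=3$ and $E\subset\gen W$.
\item[(iii)] For Q4, $d=0$.
\end{enumerate}
\end{thm}

We first examine $W$. We then introduce our main tool and treat the possible values of $d$ in turn.

\subsection{A four-point transformation}
For a quadratic equation, the affine base locus of $(x,u,v)\mapsto y$ lies in the plane $Q_y=0$. The transformations of \cite{JLN} use two planes through one base line. The function $1+W$ uses instead the planes belonging to two adjacent quadrilaterals, so it does not require the base locus to contain a line.

\begin{prp}\label{prp:W}
For every quadratic ABS equation, $W$ satisfies \eqref{eq:target} with $a=0$, $b=1$. The field $\gen W$ has defect three and is algebraically closed in $K$.
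\end{prp}

\begin{proof}
For signs $\varepsilon,\eta$ put
\[
\lm^{\varepsilon\eta}_{l,m}=a_2x_{l+\varepsilon,m}+a_1x_{l,m+\eta}+a_3x_{l,m}+c_1,\qquad
\Delta_{l,m}=a_2(x_{l+1,m}-x_{l-1,m}).
\]
Each $\lm^{\varepsilon\eta}_{l,m}$ is the derivative of $Q$, on one of the four quadrilaterals at $(l,m)$, with respect to the opposite vertex. On $Q=0$ the definitions of $h_1$ and $h_2$ give, for both values of each sign,
\[
\lm^{+\eta}_{l,m}\lm^{-\eta}_{l+1,m}=h_1(x_{l,m},x_{l+1,m}),\qquad
\lm^{\varepsilon+}_{l,m}\lm^{\varepsilon-}_{l,m+1}=h_2(x_{l,m},x_{l,m+1}).
\]
The second identity shows that $1+W_{l,m}=\lm^{++}_{l,m}/\lm^{-+}_{l,m}=\lm^{--}_{l,m+1}/\lm^{+-}_{l,m+1}$. Since $\Delta=\lm^{+\eta}-\lm^{-\eta}$, we obtain
\begin{equation}\label{eq:W2}
W_{l,m}=\frac{\Delta_{l,m}}{\lm^{-+}_{l,m}}=-\frac{\Delta_{l,m+1}}{\lm^{+-}_{l,m+1}},\qquad
\frac{W_{l,m}}{1+W_{l,m}}=\frac{\Delta_{l,m}}{\lm^{++}_{l,m}}=-\frac{\Delta_{l,m+1}}{\lm^{--}_{l,m+1}}.
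\end{equation}
The first identity now gives
\[
W_{1,1}\,\frac{W_{0,1}}{1+W_{0,1}}=\frac{\Delta_{0,1}\Delta_{1,1}}{h_1(x_{0,1},x_{1,1})}=W_{0,0}\,\frac{W_{1,0}}{1+W_{1,0}},
\]
which is \eqref{eq:target} with $a=0$, $b=1$. The middle term is $a_2^2/V_{0,1}$, with $V$ as in \eqref{eq:V}.

Let $S=[-1,1]\times[0,1]$. Remove any one outer row or column of $S$. By \eqref{eq:W2}, $W$ is then a non-constant M\"obius function of a removed value, over the field of the remaining rectangle. So $S$ is the support of $W$, and the defect is three by Proposition \ref{prp:defect}. The same property lets us recover all columns and rows successively, so $K=\gen W(x_{-1,0},x_{0,0},x_{0,1})$. Hence $K$ is purely transcendental over $\gen W$.
\end{proof}

\subsection{Flat points}
From here to the end of Section \ref{s:small} we assume $d\ge1$. As before, $L$ is the algebraic closure of $E$ in $K$. Put $L^\pm=L\cap K^\pm$.

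A point $p$ of the north line is \emph{flat} if $f(p)$ is algebraic over $L^-$ for some $f\in L^+\setminus K^-$. Since $\td(L^+/L^-)=1$, this then holds for all $f\in L^+$. A point is \emph{supported} on an interval $I$ if $p_l$ is algebraic over $K_{I\times\{0\}}$ for one, and hence every, $l\in I$.

Let $\Sigma_I$ be the set of flat points supported on $I$. It is stable under Galois conjugation over $K$, and an extension of $T_1$ to $\overline K$ maps it onto $\Sigma_{I+1}$.

By Proposition \ref{prp:local} there is an $F\in L$ with support exactly
\[
R_0=[0,d-1]\times[0,1].
\]
The points at which $F$ takes constant values show that $\Sigma_{[0,d-1]}$ is infinite.

\begin{lem}\label{lem:cross}
The cross-ratio of four points of $\Sigma_I$ is algebraic over $L_{I\times\{0\}}$. The cross-ratio of $v=(v_l)$ with three points of $\Sigma_I$ is algebraic over $L_{I\times[0,1]}$.
\end{lem}

\begin{proof}
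By Corollary \ref{cor:fold}(b), $K^-L^+=K^+$. By linear disjointness, $L^+$ is therefore the function field of a curve over $L^-$ that becomes the north line over $K^-$. This curve has genus zero, so it has a coordinate $g$ over $\overline{L^-}$. Then $g$ is a M\"obius function of $v_l$ and is algebraic over $L$. Its values at flat points are also algebraic over $L$. Now compute the cross-ratios in the coordinate $g$.
\end{proof}

\begin{lem}\label{lem:flat}
The fold is flat.
\end{lem}

\begin{proof}
Let $\varphi$ be the value of $F$ at the fold, that is, the reflection of $F$ in row $0$. We must show that $\varphi\in L$.

Let $K'=K_{\Z\times\{-1\}}$ and $K''=K_{\Z\times[-1,0]}$. Let $\mathcal D$ be the $K'$-space of derivations of $K$ over $L$ that preserve $K'$. By Proposition \ref{prp:local}(c), $z_0,\dots,z_{d-1}$ form a transcendence basis of each of $K/L$, $K'/(L\cap K')$ and $K''/(L\cap K'')$. So $\mathcal D$ has dimension $d$, spans all derivations of $K$ over $L$, and preserves $K''$. It suffices to prove that $D\varphi=0$ for all $D\in\mathcal D$.

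Let $\partial_l$ be the derivation $\partial/\partial z_l$ of $K''$ with row $0$ held fixed. Let $\mathrm dx_l$ be the differential of $x_l$ in $K''$ with row $-1$ held fixed. Put
\[
\omega(D)=\frac{D\varphi}{\partial_l\varphi}\,\frac{\mathrm dx_l}{h_2(z_l,x_l)} .
\]
This is a rational one-form on the projective line over $K'$ with function field $K''$. It is independent of $l$, because on the quadrilateral $(x,u,v,y)=(z_l,z_{l+1},x_l,x_{l+1})$ we have
\[
\partial_l=-\frac{Q_x}{Q_u}\,\partial_{l+1},\qquad
\mathrm dx_{l+1}=-\frac{Q_v}{Q_y}\,\mathrm dx_l,\qquad
\frac{h_2(u,y)}{h_2(x,v)}=\frac{Q_xQ_v}{Q_uQ_y}.
\]

By Proposition \ref{prp:local}(c), $T_1F$ is algebraic over $L_{[0,d]\times\{0\}}(F)$. Reflecting, we see that $T_1\varphi$ is algebraic over $L_{[0,d]\times\{0\}}(\varphi)$. Both $D$ and $\partial_l$ annihilate $L_{[0,d]\times\{0\}}$. So replacing $\varphi$ with $T_1\varphi$ does not change $D\varphi/\partial_l\varphi$, and therefore $T_1\omega(D)=\omega(T_1DT_1^{-1})$.

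The forms $\omega(D)$ thus make up a finite-dimensional $T_1$-stable space over $K'$. Their poles form a finite $T_1$-stable set. By Corollary \ref{cor:fold}(a), shifted down one row, the only possible pole is $x_l=x_{l,-2}$. This is not algebraic over $K'$, so there are no poles. A one-form on $\PP^1$ without poles vanishes, so $D\varphi=0$.
\end{proof}

\begin{lem}\label{lem:edge}
The set $\Sigma_{[0,1]}$ is not empty.
\end{lem}

\begin{proof}
Given $p\in\Sigma_{[0,n]}$ with $n\ge2$, we construct a point of $\Sigma_{[0,n-1]}$. Let $H$ and $H'$ be the half-planes $l\le n$ and $l\le n-1$. The east fold $x_{n,m}\mapsto x_{n-2,m}$ is a place of $K_H$ over $K_{H'}$. Extend it to a place $\pi$ of $\overline{K_H}$ over $\overline{K_{H'}}$. By the east version of Lemma \ref{lem:flat}, $\pi$ sends elements algebraic over $L_H$ to elements algebraic over $L_{H'}$.

Let $p'$ be the point with $p'_0=\pi(p_0)$. It is supported on $[0,n-1]$. The function $f=T_1^{1-d}F$ is rational in $v_0$, with coefficients fixed by $\pi$. Since $f(p)$ is algebraic over $L_H$, the element $f(p')=\pi(f(p))$ is algebraic over $L$. So $p'$ is flat.
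\end{proof}

\begin{lem}\label{lem:level}
We can choose $F$ so that $L_{R_0}=\C(F)$. Then for each $c\in\PP^1(\C)$, exactly one place of $K_{R_0}$ with $F=c$ is trivial on the bottom row of $R_0$, and exactly one is trivial on the top row.
\end{lem}

\begin{proof}
Let $K_0$ be the field of the bottom row, so that $L\cap K_0=\C$. Let $g$ be the cross-ratio of $v$ with three points of $\Sigma_{[0,d-1]}$. By Lemma \ref{lem:cross}, $g$ takes constant values on $\Sigma_{[0,d-1]}$. The Galois group of $\overline{K_0}/K_0$ permutes this set. It therefore acts on $\C(g)$ through a finite group $\Gamma$ of constant M\"obius maps.

Choose $F$ with $\C(g)^\Gamma=\C(F)$. Then $F\in K_{R_0}$ is algebraic over $L$, so $F\in L_{R_0}$. Conversely, an element of $L_{R_0}$ lies in $\overline{K_0}(g)$ and is algebraic over $\C(g)$. So it lies in $\C(g)$, and it is fixed by $\Gamma$.

The points with $F=c$ correspond to one $\Gamma$-orbit, so they form one Galois orbit over $K_0$. This proves the claim for the bottom row. Two generators of $L_{R_0}$ differ by a M\"obius map, so the claim for the top row follows by reflection.
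\end{proof}

We also need an elementary fact.

\begin{lem}\label{lem:pairs}
Let $\Bbbk$ be algebraically closed and let $s,s'$ be independent over $\Bbbk$. Let $p,p'\in\PP^1(\overline{\Bbbk(s)})$ and $q,q'\in\PP^1(\overline{\Bbbk(s')})$ be four distinct points, with $p,q\notin\PP^1(\Bbbk)$. Then their cross-ratio is not in $\Bbbk$.
\end{lem}

\begin{proof}
Otherwise $p'=\mu(p)$, where $\mu\ne\mathrm{id}$ is a M\"obius map over $\overline{\Bbbk(s')}$ fixing $q$ and $q'$. Since $p$ is transcendental over $\overline{\Bbbk(s')}$, the graph of $\mu$ is the curve over $\Bbbk$ with generic point $(p,p')$. So $\mu$ and its fixed point $q$ are defined over $\Bbbk$, a contradiction.
\end{proof}

\subsection{Defect at least three}\label{s:large}
\begin{lem}\label{lem:three}
Suppose $d\ge3$. Then $d=3$, and $\Sigma_{\{0\}}$ consists of one point $P$. Its coordinates $P_l$, $l\in\Z$, lie in $\PP^1(K)$ and are not algebraically independent over $\C$.
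\end{lem}

\begin{proof}
\emph{Step 1: a distinguished flat point.} Since $L_{[0,1]\times[0,1]}=\C$, Lemma \ref{lem:cross} shows that $\Sigma_{[0,1]}$ has at most two points. By Lemma \ref{lem:edge} it has at least one. By Corollary \ref{cor:fold}(a) it differs from $\Sigma_{[1,2]}$. So $\Sigma_{\{1\}}=\Sigma_{[0,1]}\cap\Sigma_{[1,2]}$ has at most one point.

Suppose that $\Sigma_{\{1\}}$ is empty and $\Sigma_{[0,1]}$ has two points. Then $\Sigma_{[0,1]}\cup\Sigma_{[1,2]}$ consists of four points, whose cross-ratio is constant because $L_{[0,2]\times\{0\}}=\C$. This contradicts Lemma \ref{lem:pairs}, applied in the coordinate $v_1$ with $\Bbbk=\overline{\C(x_1)}$, $s=x_0$ and $s'=x_2$.

Put $I=\{0\}$ if $\Sigma_{\{0\}}\neq\emptyset$, and $I=[0,1]$ otherwise. We have shown that $\Sigma_I$ is a single point $P$, which is therefore defined over $K$. Its shifts $T_1^jP$ are distinct by Corollary \ref{cor:fold}(a).

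\emph{Step 2: its coordinates are dependent.} Suppose that the $P_l$ are algebraically independent. Then the place $\nu_0$ of $K_{R_0}$ defined by $P$ is trivial on both rows of $R_0$. Take $F$ as in Lemma \ref{lem:level}, and put $R_1=[0,d-2]\times[0,1]$. Since $F\notin K_{R_1}$, there is a place $\nu$ of $K_{R_0}$ over $K_{R_1}$ at which $F$ takes the constant value $F(P)$.

Since $I\subset[0,d-2]$, the place $\nu_0$ is not trivial on $K_{R_1}$, so $\nu\ne\nu_0$. By Lemma \ref{lem:level}, $\nu$ is therefore non-trivial on each row of $R_0$. This means that for $m=0,1$ the reduction of $x_{d-1,m}$ is algebraic over $K_{[0,d-2]\times\{m\}}$. By the east version of Proposition \ref{prp:fold}, $\nu$ is the fold, and so
\[
F(P)=F\big|_{x_{d-1}=x_{d-3}} .
\]

If $I+1\subset[0,d-2]$, the same argument applies to $T_1P$. Otherwise $d=3$ and $I+1=[1,2]$. The west version of the argument then gives $F(T_1P)=F|_{x_0=x_2}$. In both cases $F(T_1P)=F(P)$. Lemma \ref{lem:level} gives $T_1P=P$, a contradiction.

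\emph{Step 3: $I=\{0\}$.} We use the following observation. If $h_2(x_l,P_l)\ne0$, then $P_{l\pm1}$ is a non-constant M\"obius function of $x_{l\pm1}$ over $\C(x_l,P_l)$. Hence, by Step 2,
\begin{equation}\label{eq:obs}
\text{if $h_2(x_l,P_l)\ne0$ for all $l$, then the $P_l$ with $l\in I$ are dependent.}
\end{equation}

Suppose $I=[0,1]$. Then no $P_l$ is algebraic over $\C(x_l)$, so \eqref{eq:obs} applies. Thus $(P_0,P_1)$ is the generic point of an irreducible curve $C\subset\PP^1\times\PP^1$ over $\C$. Its bidegree $(i,j)$ has $i,j\geq1$.

Consider the surface $Y=\{Q=0,\ (v,y)\in C\}$ in $(\PP^1)^4$. All its fibres over $C$ are curves of bidegree $(1,1)$. The generic fibre passes through $(x_0,x_1)$. If it were a pair of lines, then $x_0$ or $x_1$ would be algebraic over $\C(P_0,P_1)$, and $P$ would be supported on one vertex. So the generic fibre is smooth, and $Y$ is irreducible and generically reduced.

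It follows that $Y$ is the closure of the graph of $(x_0,x_1)\mapsto(P_0,P_1)$, so it has degree one over the $(x,u)$-plane. But this degree is the intersection number of $C$ with a curve of bidegree $(1,1)$, which is $i+j\ge2$. This contradiction shows that $I=\{0\}$.

The cross-ratio of $v$ with $P$, $T_1P$, $T_1^2P$ is now a non-constant element of $L_{[0,2]\times[0,1]}$. By Proposition \ref{prp:local}(a), $d\le3$.
\end{proof}

This proves Theorem \ref{thm:main}(i).

\subsection{Defect three for Q2, Q3$_{\dl\ne0}$ and Q4}\label{s:three}
Let $d=3$, and let $P$ be as in Lemma \ref{lem:three}. For these equations $h_2$ is irreducible, so $h_2(x_l,\cdot)$ has no root in $\PP^1(K)$. By \eqref{eq:obs}, $P_0$ is a constant $c$. If $c\neq\infty$, we move it to $\infty$ by one M\"obius change of all the variables, which preserves the form \eqref{eq:Q}.

Let $v=A(u,x)$ be the solution of $Q(x,u,v,\infty)=0$. In the coordinate $v_1$, the points $P$, $T_1P$, $T_1^2P$ are $A(x_0,x_1)$, $\infty$, $A(x_2,x_1)$. Since $T_1^2P\notin\Sigma_{\{1\}}$, the function $A$ is a non-constant M\"obius function of its first argument. By Lemma \ref{lem:cross},
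\[
t=\frac{v_1-A(x_0,x_1)}{v_1-A(x_2,x_1)}\in L .
\]

Now view $t$ as a function on the east line of the half-plane $l\le1$. Its pole is the point $x_{2,1}=\infty$, which is therefore flat. So is its shift $x_{2,0}=\infty$. The zero of $t$ is the flat point given by $A(x_2,x_1)=\infty$.

These last two points are both supported on the vertex $(1,0)$. By the east version of Lemma \ref{lem:three}, they coincide. So $Q(x_1,\infty,\infty,\infty)=0$, which says that $c_4x_1+c_3=0$. Hence $c_4=c_3=0$.

It follows that $h_1$ has total degree at most two, so the curve $h_1=0$ is singular at $(\infty,\infty)$. In the original variables it is singular at $(c,c)$. By \eqref{eq:h}, this is impossible for Q4.

For Q2 and Q3$_{\dl\ne0}$ it forces $c=\infty$, so no change of variables was made. Then $A(u,x)=-(a_2u+a_3x+c_1)/a_1$ and $t=1/(1+W_{1,0})$. Thus $\gen W\subset L$, and Proposition \ref{prp:W} gives $L=\gen W$.

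\subsection{Defects one and two for Q2, Q3$_{\dl\ne0}$ and Q4}\label{s:small}
Suppose $d\in\{1,2\}$, and let $w\in L$ have support $[0,d]\times\{0\}$. We first show that
\begin{equation}\label{eq:const}
\text{$w$ is constant on $h_1(x_j,x_{j+1})=0$ for some $j$ with $0\le j<d$.}
\end{equation}

For each $l$, let $G_l$ be the M\"obius map sending the $l$-th coordinates of three points of $\Sigma_{[l,l+d-1]}$ to $0,1,\infty$. By Lemma \ref{lem:cross}, the map $N_l=G_{l+1}M_lG_l^{-1}$ is defined over $\overline{\C(T_1^lw)}$. We have
\[
M_0\cdots M_{1-d}=G_1^{-1}\,N_0\cdots N_{1-d}\,G_{1-d}.
\]
Reduce this identity along $h_1(x_0,x_1)=0$. The left side degenerates, since $M_0$ does and $M_{-1}$ does not. The maps $G_1$ and $G_{1-d}$ stay invertible, since each involves only one of $x_0,x_1$. So some $N_l$ degenerates. The valuation is then non-trivial on $\C(T_1^lw)$, which proves \eqref{eq:const}.

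\subsubsection{The case $d=2$}
By \eqref{eq:const}, the two roots of $h_1(x_1,\cdot)$ are flat points of the east line or of the west line. After a reflection and an exchange of $l$ with $m$, we may suppose that for every $l$ the two points of the north line with $h_2(x_l,p_l)=0$ are flat.

Take these points for $l=0$ and $l=1$, in the coordinate $v_1$. For $l=1$ they are non-constant algebraic functions of $x_1$. For $l=0$ they are non-constant algebraic functions of $x_0$, by the version of \eqref{eq:lines} for a vertical edge. Their cross-ratio is constant, since $L_{[0,1]\times\{0\}}=\C$. This contradicts Lemma \ref{lem:pairs}.

\subsubsection{The case $d=1$}
Let $D$ be the derivation of $K$ over $L$ with $Dx_0=1$, and put
\[
B(x_0,x_1)=Dx_1=-w_{x_0}/w_{x_1}.
\]
The east version of Lemma \ref{lem:cross} gives a M\"obius function $g$ of $x_1$, with coefficients in $\overline{\C(x_0)}$, that is algebraic over $L$. From $Dg=0$ we see that $B$ is a polynomial of degree at most two in $x_1$.

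The east version of Lemma \ref{lem:flat} gives $w(x_0,x_{-1})\in L$, and hence $w(x_1,x_0)\in L$. Applying $D$, we find $B(x_0,x_1)B(x_1,x_0)=1$. The denominator of $B$ involves only $x_0$, so this identity forces
\[
B=\pm q(x_1)/q(x_0)
\]
for a polynomial $q$ of degree at most two.

By \eqref{eq:const}, the curve $h_1=0$ is an integral curve of $\mathrm dx_1/q(x_1)=\pm\,\mathrm dx_0/q(x_0)$. After a M\"obius change of variable, $q$ is a multiple of $x$ or of $1$. The integral curves other than lines are then $x_1=cx_0^{\pm1}$ or $x_1=c\pm x_0$. None of these is an irreducible curve of bidegree $(2,2)$, a contradiction.

Sections \ref{s:large}, \ref{s:three} and \ref{s:small} together prove Theorem \ref{thm:main}.\qed

\subsection{Transformations to quad-equations}
\begin{thm}\label{thm:quad}
\begin{enumerate}
\item[(i)] Suppose that a non-constant $w\in K$ maps an ABS equation to a polynomial quad-equation. Then the support of $w$ lies within two adjacent quadrilaterals, or within four consecutive vertices of a row or column. For Q4 it is a single vertex.
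\item[(ii)] The equations H1, H2, H3, Q1, Q2, Q3 and A1, for all $\dl$, have transformations to \eqref{eq:target} whenever $ab=0$. So does A2, after the substitution $x_{l,m}\mapsto x_{l,m}^{(-1)^{l+m}}$ that turns it into Q3$_{\dl=0}$.
\item[(iii)] The equations Q2 and Q3$_{\dl\ne0}$ have no non-constant transformation to \eqref{eq:target} with $ab\ne0$. The equation Q4 has none for any $a,b$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{thm:main} and Proposition \ref{prp:defect}. Part (ii) follows from Proposition \ref{prp:W}, by scaling $W$ and, if $b=0$, exchanging $l$ with $m$.

For (iii), let $w$ be a non-constant solution of \eqref{eq:target} in $K$. Suppose first that $\gen w$ has defect zero. By Proposition \ref{prp:defect}, $w=f(x_{0,0})$ up to a shift. Equation \eqref{eq:target} makes $f(v_1)$ a M\"obius function of $f(v_0)$ over $K^-$. So $K^-(f(v_0))$ is stable under $T_1$, and $f$ is a M\"obius map by Corollary \ref{cor:fold}(b).

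This map carries $Q$ to a multiple of $y(u+b)(v+a)-x(u+a)(v+b)$. The biquadratic $h_1$ of that polynomial is $(b-a)\,x\,(u+a)(u+b)$. Its zero set contains lines, which is impossible for type Q. So the defect is positive, and Theorem \ref{thm:main}(iii) excludes Q4.

Now let $ab\neq0$. For H3$_{\dl=0}$, put $\tilde w_{l,m}=x_{l,m+1}/x_{l+1,m}$. The equation reads
\[
x_{l+1,m+1}/x_{l,m}=(\al-\bt\tilde w_{l,m})/(\bt-\al\tilde w_{l,m}).
\]
It follows that $\tilde w$ satisfies \eqref{eq:target} with $(a,b)=(-\bt/\al,-\al/\bt)$, as in \cite{JLN,NAH}. Up to scaling this covers all $a\ne b$ with $ab\ne0$. The field $\gen{\tilde w}$ has defect at most two. It contains the function $W$ of H3$_{\dl=0}$, because that function depends only on $x_{0,1}/x_{1,0}$ and $x_{0,1}/x_{-1,0}$. Since $\gen W$ has defect three, $\gen{\tilde w}$ is transcendental over $\gen W$.

By Proposition \ref{prp:defect}, both $\gen w$ and $\gen{\tilde w}$ are freely generated by the values on one row and one column. After scaling they satisfy the same equation, so there is an isomorphism between them that commutes with the shifts. Hence $\gen w$ contains a Miura transformation of strictly larger defect. By Theorem \ref{thm:main}(i), $\gen w$ has defect one or two. For Q2 and Q3$_{\dl\neq0}$ this contradicts Theorem \ref{thm:main}(ii).
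\end{proof}

\section{Conclusion}\label{s:conc}
We have shown that a Miura transformation of an ABS equation discards at most three constants, whatever its stencil and target. For Q2 and Q3$_{\dl\neq0}$, every transformation that discards a constant factors through the discrete Lotka--Volterra equation by way of \eqref{eq:W}. For Q4 none does. This settles which ABS equations can be mapped to \eqref{eq:target}, with A2 identified with Q3$_{\dl=0}$.

For the ABS equations whose biquadratic curves are reducible, we have bounded the defect but have not listed all the transformations. Our results concern rational substitutions with no explicit dependence on $l$ and $m$. We do not know whether they persist for algebraic or non-autonomous substitutions, or for lattice parameters that vary.

\end{document}
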